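# Gumbel statistics in a lattice growth model: Roughness of 1/f interfaces without the Gaussian assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness of periodic Gaussian 1/f noise is known to follow the Fisher-Tippett-Gumbel distribution. We prove that this law holds in the steady state of a microscopic, irreversible growth model, internal diffusion-limited aggregation on a cylinder, whose stationary weights are not known explicitly. We obtain a power-law bound on the finite-size corrections, the logarithmic growth of the width with its exact amplitude, and the time-dependent scaling function. We also find the limit law for a general measuring window and show that the Gumbel law is the least fluctuating member of this family.

## I. INTRODUCTION

The distribution of the mean-square width $w_2$ of an interface is a useful fingerprint of a steady state, since no adjustable parameter remains once $w_2$ is centred and scaled. The most striking entry in Rácz's gallery of such scaling functions [1] belongs to 1/f noise. If the Fourier modes of a periodic signal are independent Gaussians with variances proportional to $1/|k|$, the centred width obeys the Fisher-Tippett-Gumbel (FTG) law of extreme-value statistics [1–3].

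The link with extremes has since been explained. Bertin [4] identified the mode intensities with spacings of order statistics. Fyodorov and Keating [5] recovered the law as a high-temperature limit of a logarithmically correlated energy landscape. The influence of the measuring window was studied in Refs. [3,6]. In all of these treatments the Gaussian weight of the signal is an input. The one non-Gaussian case known to us is the eigenvalue counting function of random unitary matrices [7,8], where a determinantal structure gives exact moments. We know of no growth model for which the FTG law of the width has been derived from the microscopic rules.

A natural candidate is internal diffusion-limited aggregation (IDLA). Meakin and Deutch [9] introduced it to describe polishing and observed that $w_2$ grows logarithmically with size. Krug and Meakin [10] gave a linear theory of such fronts. For a cylinder of circumference $N$, Jerison, Levine and Sheffield [11] proved that any *fixed* number of Fourier modes of the front become Gaussian, with a 1/f spectrum; see Ref. [12] for more general cylinders. Levine and Silvestri [13] showed that the stationary front occupies only $O(\ln N)$ rows.

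These results do not determine the distribution of the width. A fixed number of modes carries a vanishing fraction of its mean. The shortest waves are not Gaussian, and they contribute at least as much as the $O(1)$ fluctuation that we wish to compute. Their contribution could moreover depend on whether the front is at an integer or a half-integer height. One has to show that it is nevertheless deterministic up to $o(1)$.

The model and the main result are given in Sec. II, and the proof in Sec. III. Section IV treats general measuring windows and determines exactly which of them give the FTG law.

## II. Internal DLA and its scaling functions

The sites are $(x,y)\in\mathbb Z_N\times\mathbb Z$, and $R_y$ is the set of sites of height at most $y$. A cluster $A$ consists of $R_0$ and finitely many other sites. In each time step a *uniform walker* starts at a uniformly chosen site of row $0$. It performs a simple random walk and settles at the first site outside $A$, which joins the cluster. Let $h_x$ be the number of occupied sites above row $0$ in column $x$. The roughness is

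$$
w_2=\frac1N\sum_x(h_x-\overline h)^2 . \tag{1}
$$

Clusters viewed up to vertical translation form a positive recurrent Markov chain [13], whose stationary law is the steady state. Detailed balance fails, since each step advances the particle number modulo $N$.

Let $\xi_1,\xi_2,\dots$ be independent unit exponentials and $\gamma$ Euler's constant. Define

$$
Y(\tau)=\gamma+\sum_{k\ge1}\frac{(1-e^{-4\pi k\tau})\,\xi_k-1}{k}. \tag{2}
$$

The product formula for the Gamma function gives $\mathbb E e^{-sY(\infty)}=\Gamma(1+s)$. Thus $Y(\infty)$ has the FTG distribution function $\exp(-e^{-y})$.

**Main result.** *There are constants $a$ and $\delta>0$ such that, in the steady state and for all large $N$,*

$$
\sup_y\left|\,\mathbb P\big(2\pi w_2-\ln N-a\le y\big)-e^{-e^{-y}}\right|\le N^{-\delta}. \tag{3}
$$

*For the flat initial cluster $R_0$ and $t=\tau N^2$ walkers, the same bound holds with the distribution function of $Y(\tau)$. It is uniform in $\tau_0\le\tau\le N$, for any fixed $\tau_0>0$ and large $N$.*

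In other words, the stationary value of $2\pi w_2-a$ is asymptotically distributed as the largest of $N$ independent exponentials. The family (2) is the 1/f counterpart of the dynamic scaling functions of Ref. [14].

For the flat start, $w_2$ is always bounded by a power of $N$. By Eq. (5) below, it is $O(\ln^4N)$ except with probability smaller than any power of $1/N$. Hence all moments also converge at a power-law rate. In particular,

$$
2\pi\langle w_2\rangle=\ln N+a+\gamma+\ln(1-e^{-4\pi\tau})+o(1). \tag{4}
$$

This gives the logarithmic law of Refs. [9,10] together with its amplitude.

## III. Derivation of the roughness distribution

### A. Tools and separation of scales

Let $m=\lceil\ln^2N\rceil$. The letters $C,c$ denote positive constants, and $U\lesssim V$ means $U\le C(\ln N)^CV$. An event is *rare* if its probability is $O(N^{-p})$ for every $p$. Our observables are polynomially bounded, so polynomially many rare events can be discarded in averages.

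We write $U\approx V$ if the Lévy distance between the two laws is $O(N^{-\delta})$ for some $\delta>0$. For numbers, this means that their difference is $O(N^{-\delta})$. If $V$ has a bounded density, $U\approx V$ implies a uniform bound of the form (3).

We use five tools.

*(i) Order of the walkers.* Walkers may be started at arbitrary sites; one started on an empty site settles there. The law of the final cluster does not depend on the order in which the walkers move, even if some are paused and resumed. This is the abelian property [15].

For fixed trajectories and a fixed order, an inclusion between two clusters persists. Omitting one walker therefore removes exactly one site from the final cluster. Also, a uniform walker may be started on any row $y$ with $R_y\subset A$, since first hitting points of rows are uniform.

*(ii) Flatness.* By Theorems 1.1 and 1.2 of Ref. [13], for every $p$ there is a $b$ such that, for large $N$, each of the following has probability at least $1-N^{-p}$:

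- Starting from $R_0$, one has $R_{s/N-b\ln N}\subset A_s\subset R_{s/N+b\ln N}$ for all $s\le N^3$.
- A stationary cluster, suitably translated, lies between $R_0$ and $R_{b\ln N}$.

By (i), if $R_0\subset A_0\subset R_j$, then outside a rare event

$$
R_{s/N-m}\subset A_s\subset R_{s/N+j+m}\qquad\text{for all }s\le N^3 . \tag{5}
$$

*(iii) The hitting kernel.* Put $q_k=2\pi k/N$ for $-N/2<k\le N/2$, and define $\lambda_k\ge0$ by $\cosh\lambda_k=2-\cos q_k$. The functions $e^{iq_kx+\lambda_ky}$ are discrete harmonic, and $c|q_k|\le\lambda_k=|q_k|+O(|q_k|^3)$. A walk first climbs $n$ rows at horizontal displacement $x$ with probability

$$
p_n(x)=\frac1N\sum_ke^{iq_kx-\lambda_kn}.
$$

For $1\le n\le N$ and $|n-n'|\le n/2$,

$$
p_n(x)\le\frac Cn,\qquad \sum_{|x|>L}p_n(x)\le\frac{Cn}{L},\qquad
\sum_x|p_n(x+x')-p_{n'}(x)|\le C\,\frac{|x'|+|n-n'|}{n}. \tag{6}
$$

The first two bounds follow from the Fourier formula and its analogue on $\mathbb Z^2$. The third is the gradient estimate for bounded harmonic functions [16]. By reflection, the second bound also holds for the largest horizontal excursion of the walk lifted to $\mathbb Z^2$. Fix $C_0$ such that $\sum_{|x|\le C_0n}p_n(x)\ge1/2$.

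*(iv) Harmonic martingales* (as in Ref. [11]). Let $u$ be real, bounded and harmonic below row $y_+$. Its row average $\bar u$ is constant. Set $v(y)=N^{-1}\sum_x(u(x,y)-\bar u)^2$. If $R_{y_-}\subset A\subset R_{y_+-1}$, the next site $z$ added to $A$ satisfies

$$
\mathbb Eu(z)=\bar u,\qquad v(y_-)\le\operatorname{Var}u(z)\le v(y_+). \tag{7}
$$

Indeed, start the walker uniformly on row $y_-$ and continue it beyond $z$ to row $y_+$, where it is again uniform. Along the walk $u$ is a martingale and $(u-\bar u)^2$ a submartingale, so optional stopping applies. We freeze all martingales built from (7) when (5) first fails.

*(v) Gaussian approximation.* Let $M$ be a martingale in a Euclidean space, with increments of norm at most $\varepsilon$ and conditional covariances $V_s$. Let $\Sigma_s$ be deterministic covariances with $\operatorname{tr}\Sigma_s\le C\varepsilon^2$, and let $G$ be a centred Gaussian with covariance $\sum_s\Sigma_s$. Replace the increments by Gaussian ones, one at a time, and expand to third order (Lindeberg's method). This gives

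$$
|\mathbb EF(M_{\rm end})-\mathbb EF(M_0+G)|\le C\|F''\|\sum_s\mathbb E\|V_s-\Sigma_s\|_1+C\varepsilon\|F'''\|\sum_s\big(\mathbb E\operatorname{tr}V_s+\operatorname{tr}\Sigma_s\big). \tag{8}
$$

Here $\|\cdot\|_1$ is the trace norm, and $C$ does not depend on the dimension.

The two cases of the main result are treated together. Either $A_0=R_0$ and $t=\tau N^2$, or $A_0$ is stationary and $t=N^3$, so that $\tau=N$. In the second case we may assume $A_0\subset R_m$. Put $H=t/N$.

Choose an integer $r$ with $\frac12N^{1/10}\le r\le N^{1/10}$, and set

$$
d=r^2,\qquad D=r^3,\qquad Q=r^{-1/2}.
$$

Let $\tilde h_x$ and $W_x$ be the mean and the mean-square width of the $r$ heights $h_x,\dots,h_{x+r-1}$. Define $\hat h_k=N^{-1}\sum_xh_xe^{-iq_kx}$ and $\beta_k=r^{-1}\sum_{j=0}^{r-1}e^{iq_kj}$. Then, exactly,

$$
w_2=\frac1N\sum_xW_x+\sum_{k\ne0}|\beta_k\hat h_k|^2 . \tag{9}
$$

The second term will produce the FTG law, and the first will turn out to be almost deterministic.

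### B. Long waves

We have $|\beta_k|\le C/(r|q_k|)$ and $w_2\le Cm^2$ outside a rare event. The modes with $|q_k|>Q$ therefore contribute $\lesssim1/r$ to the second term of (9). For $0<|q_k|\le Q$ define

$$
X_k(s)=\frac1N\sum_{(x,y)\in A_s\setminus R_0}e^{-iq_kx+\lambda_k(y-H)} . \tag{10}
$$

Since $X_{-k}=X_k^*$, we regard $X$ as a real vector with $|X|^2=\sum_k|X_k|^2$. Its initial value is zero for the flat start and exponentially small in $N$ in the stationary case.

At time $t$, filled rows contribute neither to $X_k$ nor to $\hat h_k$. There are $O(m)$ partly filled rows, and on them $e^{\lambda_k(y-H)}=1+O(Qm)$. Parseval's identity, applied row by row, gives $|X(t)-\hat h|\lesssim Q$. Here $\hat h$ is restricted to the same modes.

By (7), $X$ is a martingale. Its increments have norm at most $CN^{-1/2}$. Applying (7) to linear functionals of $X$, with $y_\pm=s/N+O(m)$, gives

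$$
(1-CQm)\Sigma_s\le V_s\le(1+CQm)\Sigma_s,\qquad \Sigma_s=\operatorname{diag}\big(N^{-2}e^{2\lambda_k(s/N-H)}\big).
$$

The corresponding Gaussian vector has independent complex modes $G_k$, $k>0$, with

$$
\sigma_k^2=\mathbb E|G_k|^2=\frac{1-e^{-2\lambda_kH}}{2\lambda_kN}\,\big(1+O(N^{-1})\big). \tag{11}
$$

Since $\sum_k\sigma_k^2\lesssim1$, the right side of (8) is $\lesssim Q\|F''\|+N^{-1/2}\|F'''\|$.

Let $T$ be any symmetric operator with $\|T\|\le C$. Take for $F$ a step function of $X\cdot TX$, smoothed on a scale $\epsilon$ and multiplied by a smooth cutoff at $|X|^2\sim m^3$. The cutoff acts on $X(t)$ and $G$ only on rare events. The derivatives of $F$ up to third order are $\lesssim\epsilon^{-3}$. Choosing $\epsilon=Q^{1/4}$, we obtain

$$
\hat h\cdot T\hat h\approx G\cdot TG . \tag{12}
$$

For $T=\operatorname{diag}|\beta_k|^2$, the right side is distributed as $\sum_{k=1}^K2|\beta_k|^2\sigma_k^2\xi_k$, where $K=\lfloor NQ/2\pi\rfloor$. For $k\le r$,

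$$
4\pi|\beta_k|^2\sigma_k^2=\frac{1-e^{-4\pi k\tau}}{k}\,\big(1+O(N^{-1})\big).
$$

The terms with $k>r$, both here and in (2), have total variance $O(1/r)$. Keeping track of the mean, we find

$$
2\pi\sum_{k\ne0}|\beta_k\hat h_k|^2\approx Y(\tau)-\gamma+S,\qquad S=\sum_{k=1}^K\frac{2\pi|\beta_k|^2}{\lambda_kN}. \tag{13}
$$

We can write $S=\sum_{k\le K}\phi(q_k)/k$, where $\phi$ is smooth and even, depends only on $r$, and satisfies $\phi(0)=1$ and $|\phi''|\le Cr^2$. The sum of $(\phi(q_k)-1)/k$ is a Riemann sum, so

$$
S=\ln N+C_r+O(r^2/N), \tag{14}
$$

with $C_r$ independent of $N$.

### C. Short waves

Write $W=W_0$. The central step is to show that the local width forgets the initial front. There is a number $\omega=\omega(N,r)$ such that

$$
\mathbb EW(A_n)\approx\omega\qquad\text{uniformly for } R_0\subset A_0\subset R_{4m},\quad DN\le n\le3DN. \tag{15}
$$

We first show that the initial front matters only through one number, its smoothed local height modulo 1. We then show that the growth randomizes this phase.

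*Effect of one walker.* Put $\ell=m^2$ and $y_1=d-\ell$. Let $B$ be a cluster with $R_{d-\ell}\subset B\subset R_{d+\ell}$. Denote by $g_B(z)$ the mean change of $W$ caused by a walker started at $z$.

The change vanishes unless the walker settles in the box $[0,r)\times(y_1,d+\ell+1]$, and it is then at most $C\ell/r$. Let $\chi(x)$ be the probability that a walk from $(x,y_1)$ visits this box before row $d+\ell+2$. From any site of the box, the walk hits that row within horizontal distance $r$ with probability at least $1/2$. Hence

$$
\chi(x)\le2\sum_{x'=-r}^{2r}p_{2\ell+2}(x'-x).
$$

By (6), $\sum_x\chi(x)\le Cr$ and $\sum_x\chi(x)\min(1,|x|/d)\lesssim r^2/d$.

Now let $z=(x,y)$ with $cd\le y_1-y\le d$, and define $P(z)=p_{y_1-y}(x)$. The Markov property gives

$$
g_B(z)=\sum_{x'}p_{y_1-y}(x-x')\,g_B(x',y_1).
$$

Set $\Lambda_B=\sum_{x'}g_B(x',y_1)$ and

$$
e(z)=\frac{C\ell}{r}\sum_{x'}\chi(x')\,|p_{y_1-y}(x-x')-p_{y_1-y}(x)|.
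$$

The last bound in (6) yields

$$
|g_B(z)-\Lambda_BP(z)|\le e(z),\qquad|\Lambda_B|\lesssim1,\qquad\sum_xe(x,y)\lesssim r/d. \tag{16}
$$

The error $e(z)$ does not depend on $B$.

*Reduction to one number.* For $R_0\subset A\subset R_{15m}$, let $\Psi(A)$ be the mean of $W$ after $dN$ further uniform walkers. Define

$$
\theta(A)=\sum_{z\in A\setminus R_0}P(z)\in[0,15m].
$$

We claim that

$$
|\Psi(A)-\Psi(A')|\lesssim|\theta(A)-\theta(A')|+1/r . \tag{17}
$$

Call a *probe* a walker started uniformly on the segment

$$
I=\{(x,y_1-n_*):|x|\le C_0n_*\},\qquad n_*=\lceil c_*d\rceil .
$$

The average $P_*$ of $P$ over $I$ lies between $1/(2|I|)$ and $1/|I|$. Fix the constant $c_*$ so small that $P(z)\le P_*$ in rows $1,\dots,15m$. This is possible because $P(z)\le C/d$ there.

Regard $A$ as produced from $R_0$ by one walker at each site of $A\setminus R_0$. Go through these sites one at a time. Replace the walker at $z$ by a probe that is present, independently, with probability $P(z)/P_*$.

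By (i), the walker being replaced can be released last, into the cluster $B$ formed by all the others, including the $dN$ uniform ones. This cluster lies between $R_{d-\ell}$ and $R_{d+\ell}$ outside a rare event:

- The uniform walkers alone give $B\supset R_{d-m}$.
- The remaining original walkers occupy a subset of $R_{15m}$, and there are at most $Cdm$ probes. After the $dN$ uniform walkers have settled, further uniform walkers may be started on the row of $I$. Among $C'mN$ of these, at least $Cdm$ start in $I$. Monotonicity and (5) then give $B\subset R_{d+C''m}\subset R_{d+\ell}$.

We may therefore use (16). The terms containing $\Lambda_B$ cancel, and the replacement changes the mean of $W$ by at most

$$
e(z)+\frac{P(z)}{P_*|I|}\sum_{z'\in I}e(z').
$$

The sum of these errors over $z$ is $\lesssim r/d=1/r$.

Let $\psi(j)$ be the mean of $W$ obtained from $R_0$ with $dN$ uniform walkers and $j$ probes. We have shown that $|\Psi(A)-\mathbb E\psi(J)|\lesssim1/r$. Here $J$ is a sum of independent Bernoulli variables, with mean $\theta(A)/P_*$ and standard deviation $\lesssim\sqrt d=r$. Equation (16) also gives $|\psi(j+1)-\psi(j)|\lesssim1/d$ for $j\le Cdm$. This proves (17).

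*Periodicity.* Let $A\subset R_{7m}$, and raise it by $j\le7m+1$ rows. This leaves $\Psi$ unchanged. Since $P$ sums to 1 over each row, (6) shows that $\theta$ increases by $j$, up to an error $\lesssim1/d$. For clusters in $R_{7m}$, we may thus replace $|\theta(A)-\theta(A')|$ in (17) by its distance to the nearest integer.

Let $L\lesssim1$ be the resulting Lipschitz factor, and define

$$
f(\theta)=\min_{A'}\big[\Psi(A')+L\operatorname{dist}(\theta-\theta(A'),\mathbb Z)\big].
$$

Then $f$ has period 1, both $|f|$ and its Lipschitz constant are $\lesssim1$, and

$$
|\Psi(A)-f(\theta(A))|\lesssim1/r\qquad(R_0\subset A\subset R_{7m}). \tag{18}
$$

*Averaging over the phase.* In the setting of (15), put $s_1=n-dN$ and $y_0=\lfloor s_1/N\rfloor-m$. By (5), the cluster $A_{s_1}$ lowered by $y_0$ rows lies between $R_0$ and $R_{7m}$. Let $\theta$ be the value of the functional above for this lowered cluster. Equation (18) gives $\mathbb EW(A_n)\approx\mathbb Ef(\theta)$.

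Filled rows contribute integers, so

$$
\theta\equiv\sum_{z\in A_{s_1}\setminus R_0}u(z)\pmod1,\qquad u(x,y)=p_{y_0+y_1-y}(x).
$$

By (7), the corresponding sum at time $s\le s_1$, minus $s/N$, is a martingale. Its increments are at most $C/d$. The row variance of $u$ is

$$
v(y)=\frac1N\sum_xp_{n'}(x)^2-\frac1{N^2},\qquad n'=y_0+y_1-y .
$$

It increases with $y$. In the relevant range $d/2\le n'\le4D\ll N$, it lies between $c/(Nn')$ and $C/(Nn')$. The lower bound follows from Cauchy-Schwarz on $|x|\le C_0n'$, and the upper bound from (6).

Take $\Sigma_s=v(\lfloor s/N\rfloor-m)$ in (8). By (7) and telescoping,

$$
\sum_s|V_s-\Sigma_s|\le CmN\max v\lesssim1/d .
$$

The total variance $\sigma^2=\sum_s\Sigma_s$ lies between $c\ln(D/d)=c\ln r$ and $C\ln N$.

Smooth $f$ on the scale $d^{-1/3}$ and apply (8). This replaces $\theta$ by a Gaussian of variance $\sigma^2$, with error $\lesssim d^{-1/3}$. Whatever the mean of this Gaussian, the average of $f$ differs from $\int_0^1f$ by $\lesssim e^{-2\pi^2\sigma^2}\le r^{-c}$. This proves (15), with $\omega=\int_0^1f$.

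*Self-averaging.* Let $U=\sum_x\rho_xW_x$ at time $t$, where $0\le\rho_x\le C/N$ and $\sum_x\rho_x=1$. Condition on the cluster at time $t-DN$. Outside a rare event, a translate of it lies between $R_0$ and $R_{4m}$. Applying (15) to each rotation of the cylinder shows that the conditional mean of $U$ is $\approx\omega$.

Now resample one of the last $DN$ trajectories. By (i), the old and new final clusters both consist of the cluster grown without that walker, plus one site. Outside a rare event, $U$ therefore changes by at most $Cm/N$.

The Efron-Stein inequality [17] bounds the variance by half the sum of the mean-square changes under such resamplings. The conditional variance is thus $\lesssim DN/N^2=D/N$. We conclude that

$$
\sum_x\rho_xW_x\approx\omega. \tag{19}
$$

### D. The additive constant

Combining (9), (13), (14) and (19) gives

$$
2\pi w_2-\ln N-a(N,r)\approx Y(\tau),\qquad a(N,r)=2\pi\omega(N,r)+C_r-\gamma . \tag{20}
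$$

The density of $Y(\tau)$ is bounded uniformly in $\tau\ge\tau_0$, because of the term containing $\xi_1$. Also $Y(N)\approx Y(\infty)$. It remains to show that $a(N,r)$ converges at a power-law rate.

The stationary law of $w_2$ does not depend on $r$. Comparing medians in (20) gives $a(N,r)\approx a(N,r')$ for any two allowed values.

Next let $N\le N'\le2N$. The value $r=\lfloor N^{1/10}\rfloor$ is allowed for both cylinders. On each of them, start from $R_0$ with independent Poisson numbers of walkers, of mean $2D$, at the sites of row 0. By (15), the two means of $W$ are $\approx\omega(N,r)$ and $\approx\omega(N',r)$. Outside a rare event, both final clusters lie in $R_{3D}$ and have $W\lesssim1$.

First move only the walkers that start in $|x|<N/4$, pausing each when it reaches $|x|\ge N/4$. This stage can be made identical on the two cylinders. Then release all remaining walkers.

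In the second stage, $W$ can change only if some trajectory visits $|x|\ge N/4$ and later the box $[0,r)\times[1,3D]$, all before reaching row $3D+1$. Continue such a trajectory to that row. With probability at least $1/2$, it arrives within distance $CD$ of the origin. Its lift also has horizontal range at least $N/8$.

For a uniform starting point, the arrival point is uniform and independent of the steps of the walk. By (6), a given walker therefore meets these conditions with probability at most $C(D/N)^2$. There are $O(DN)$ walkers, so the two final values of $W$ agree except with probability $O(D^3/N)=O(N^{-1/10})$.

Hence $\omega(N,r)\approx\omega(N',r)$. The numbers $a_N=a(N,\lfloor N^{1/10}\rfloor)$ thus satisfy $|a_{N'}-a_N|\le CN^{-\delta}$ for $N\le N'\le2N$. Summing over successive doublings gives $a_N=a+O(N^{-\delta})$. Together with (20), and after decreasing $\delta$, this proves the main result.

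## IV. Effect of the measuring window

In practice the width is often measured on only part of a front, and Refs. [1,3] stress that this changes the scaling function. We describe the window by a probability density $\rho$ of bounded variation on the circle $\mathbb R/\mathbb Z$, with Fourier coefficients $\hat\rho_k$. Put $\rho_x=\int_{x/N}^{(x+1)/N}\rho$, and let $w_2[\rho]$ be the variance of the heights under these weights. Sharp windows covering any fixed fraction of the front are included.

Let $\eta(u)=\sum_{k\ne0}\eta_ke^{2\pi iku}$ be Gaussian 1/f noise with $\mathbb E|\eta_k|^2=1/(2|k|)$. Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of the covariance form $\mathbb E|\int\eta F\rho|^2$ on the mean-zero functions $F\in L^2(\rho)$. With independent standard normals $Z_j$, define

$$
Y[\rho]=\gamma+\sum_j\kappa_j(Z_j^2-1).
$$

We shall prove three statements. *First, in the steady state,*

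$$
2\pi w_2[\rho]-\ln N-a+\sum_{k\ge1}\frac{|\hat\rho_k|^2}{k}\longrightarrow Y[\rho]\quad\text{in law}. \tag{21}
$$

*Second, for every convex function $\varphi$ of polynomial growth,*

$$
\mathbb E\varphi(Y[\rho])\ge\mathbb E\varphi(Y(\infty)). \tag{22}
$$

*Third, $Y[\rho]$ has an FTG law, even allowing a shift and a change of scale, if and only if the window is a Poisson kernel,*

$$
\rho(u)=\frac{1-|\alpha|^2}{|e^{2\pi iu}-\alpha|^2},\qquad|\alpha|<1 . \tag{23}
$$

The periodic case of Ref. [1] is $\alpha=0$. A sharp window shorter than the whole front never gives the FTG law.

To prove (21), note that averaging $\rho_x$ over $r$ neighbours changes it by $O(r/N)$ in $\ell^1$. Up to an error $\lesssim r/N$, the width $w_2[\rho]$ is therefore $\sum_x\rho_xW_x$ plus the weighted variance of $\tilde h$. The first part is given by (19).

In the second part, dropping the modes $|q_k|>Q$ costs $\lesssim r^{-1/2}$. What remains is covered by (12), with

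$$
T_{kl}=\beta_k^*\beta_l\big(\rho^N_{k-l}-\rho^N_k\,\rho^{N*}_l\big),\qquad \rho^N_k=\sum_x\rho_xe^{-iq_kx},\qquad \|T\|\le\|\rho\|_\infty .
$$

Since $\rho^N_k\to\hat\rho_k$ and $|\rho_k^N|\le C/|k|$, the mean of $2\pi\,G\cdot TG$ is $S-\sum_{k\ge1}|\hat\rho_k|^2/k+o(1)$.

Its fluctuation is governed by the matrix $2\pi\sigma_kT_{kl}\sigma_l$. This converges entrywise to

$$
\frac{\hat\rho_{k-l}-\hat\rho_k\hat\rho_l^*}{2\sqrt{|kl|}},
$$

whose nonzero eigenvalues are the $\kappa_j$. The rows and columns of $T$ have bounded $\ell^2$ norms. Entries with $\max(|k|,|l|)>J$ therefore contribute $O(J^{-1}\ln J)$ to the squared Hilbert-Schmidt norm, uniformly in $N$. The convergence thus holds in that norm, and (21) follows.

For (22), put $g(u)=\exp(2\pi i\int_0^u\rho)$. The powers $g^n$ with $n\ne0$ form an orthonormal basis of the mean-zero functions in $L^2(\rho)$. Denote their Fourier coefficients by $g_{n,k}$, and set $\zeta_n=\int\eta g^n\rho$. From $g^n\rho=(g^n)'/(2\pi in)$ we obtain

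$$
\mathbb E\,\zeta_n\zeta_{n'}^*=\frac1{2nn'}\sum_k|k|\,g_{n,k}\,g_{n',k}^*,\qquad \sum_kk\,g_{n,k}\,g_{n',k}^*=n\,\delta_{nn'} . \tag{24}
$$

Hence $\mathbb E|\zeta_n|^2\ge1/(2|n|)$. The variational principle for sums of eigenvalues gives

$$
\sum_{j=1}^{2n}\kappa_j\ge1+\frac12+\dots+\frac1n . \tag{25}
$$

This is the Hersch-Payne-Schiffer inequality for Steklov eigenvalues [18], here for a weight that may vanish.

The FTG variable corresponds to $\kappa^0=(\frac12,\frac12,\frac14,\frac14,\frac16,\frac16,\dots)$, for which (25) is an equality. Partial sums of $\kappa$ are concave in the number of terms, so the odd partial sums also dominate those of $\kappa^0$.

The quantity $\mathbb E\varphi(\gamma+\sum_{j\le n}\kappa_j(Z_j^2-1))$ is symmetric and convex in the $\kappa_j$. By Jensen's inequality it is nondecreasing in each $\kappa_j\ge0$. Such a function is monotone under domination of partial sums, that is, under weak majorization [19]. Letting $n\to\infty$ proves (22).

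For a Poisson kernel, $g$ is a Möbius function of $e^{2\pi iu}$. The frequencies of $g^n$ then all have the sign of $n$ or are zero. The covariance (24) is diagonal with entries $1/(2|n|)$, and $Y[\rho]$ has the FTG law.

Conversely, suppose that $Y[\rho]$ is a shifted and rescaled FTG variable. The characteristic function determines the $\kappa_j$, so $\kappa=b\kappa^0$ for some $b>0$. Split $\eta$ into the modes $|k|\le n$ and the rest. The first covariance form has trace at most $\sum_{k\le n}1/k$, and the second has norm at most $\|\rho\|_\infty/(2n)$. Thus

$$
b\sum_{k\le n}\frac1k\le\sum_{k\le n}\frac1k+\|\rho\|_\infty
$$

for every $n$, which forces $b\le1$. On the other hand, (24) gives

$$
b=\kappa_1+\kappa_2\ge2\,\mathbb E|\zeta_1|^2=1+2\sum_{k<0}|k|\,|g_{1,k}|^2 .
$$

So $g$ has no negative frequencies. A continuous unimodular function with this property is a finite Blaschke product. Since $g$ winds once around the origin, it is a Möbius function, and $\rho$ has the form (23).

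## V. Final remarks

The FTG curve of the gallery, obtained in Refs. [1,2] from a postulated Gaussian action, is the exact limiting width distribution of an irreversible lattice model. The lattice-scale structure of the front survives only in the constant $a$. We have not evaluated this constant, and we have made no attempt to optimize the exponent $\delta$.

The proof never uses the stationary weights. It relies on harmonic martingales for the long waves and on the abelian property for the short ones. Whether a similar separation of scales can be proved for non-abelian Laplacian fronts remains open.
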